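\documentclass[final,3p,times,onecolumn]{elsarticle}
\usepackage{amsmath,amssymb}
\newcommand{\add}{a_{\mathrm{dd}}}
\newcommand{\gq}{\gamma_{\mathrm{QF}}}
\newcommand{\Nc}{N_{\mathrm{cr}}}
\newcommand{\NG}{N_{\mathrm{G}}}
\newcommand{\EG}{E_{\mathrm{G}}}
\newcommand{\En}{\mathcal{E}}
\begin{document}

\title{Uniform two-sided bounds on the energy and critical atom number of a self-bound dipolar droplet with quartic-quintic interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the error of the Gaussian variational description of a self-bound dipolar droplet stabilized by the quartic Lee-Huang-Yang interaction, the quintic three-body interaction, or both. Let $E(N)$ be the exact ground-state energy per atom of the beyond-mean-field model and $\EG(N)$ its Gaussian estimate. We prove that $2\EG(3N)\le E(N)\le \EG(N)$. This holds for every atom number $N$, every scattering length $a$ below the dipolar length $\add$, and all strengths of the two repulsions. The exact critical atom number therefore lies between one third of the Gaussian value and that value. We also obtain closed-form bounds on this number, and show that a cloud with at most one quarter of the Gaussian value expands ballistically. Every ground state is prolate, with a demagnetizing factor below both $1/3$ and $(\add-a)/(9\add)$. No symmetry of the droplet is assumed and no limit is taken.
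\end{abstract}

\maketitle

\section{Introduction}

A cubic attraction alone cannot hold a three-dimensional Bose-Einstein condensate in stable equilibrium in free space. A repulsion of higher order in the density can stop the collapse and leave a self-bound droplet. This repulsion may come from three-body forces \cite{bulgac} or from the quantum-fluctuation (QF) energy of Lee, Huang and Yang (LHY) \cite{lhy,petrov}.

In dipolar gases, droplets have been seen with dysprosium and erbium atoms \cite{exp}. Their theory has been developed with the LHY term \cite{lima,theory} and with the three-body term \cite{blakie}. Young-S. and Adhikari \cite{YA} combined the two terms and treated both signs of the scattering length $a$. They obtained the critical atom number from a Gaussian ansatz. For selected parameters they compared the ansatz with numerical solutions, all of which were elongated along the polarization axis. The Gaussian ansatz is still a standard tool for these droplets \cite{zhang}.

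A trial function gives only an upper bound on the energy. It cannot exclude a much more strongly bound state of another shape. Luo and Stylianou \cite{LS} and Triay \cite{triay} proved, for a single repulsive power, that ground states exist above a critical atom number, and they estimated this number. Triay's lower bound replaces the Fourier transform of the dipolar potential by its minimum. It thus omits the energy that makes the droplet elongate, and its ratio to the Gaussian value can be arbitrarily small. For the related sharp-interface model of a magnetic domain, Kn\"upfer and Nolte \cite{KN} found the scaling of the energy with volume, up to constant factors. We know of no error bound for the droplet model that holds over its whole parameter range.

In this paper we derive such a bound, with explicit constants, together with a bound on the shape of the droplet. The main step is a new lower bound on the dipolar energy. We write this energy as an average over one-dimensional (1D) projections of the density, an idea used for other anisotropic interactions by Carrillo and Shu \cite{CS}. To each projection we apply sharp inequalities of Del Pino and Dolbeault \cite{DD} and of Sz.-Nagy \cite{nagy}. The result depends on the share of the kinetic energy that lies along the polarization axis. We control this share through the stationary equation, by an estimate akin to that for the decay of Fisher information under heat flow \cite{mckean}.

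In Sec.~\ref{II} we set up the model and its Gaussian approximation. In Sec.~\ref{III} we state the bounds, prove them and compare them with earlier results. Section~\ref{IV} is a summary. The work is analytic, and the decimal constants in the proofs are rounded values of elementary expressions.

\section{Beyond-mean-field model}
\label{II}

We use the model of Ref.~\cite{YA} with $\hbar=m=1$ and dipoles along $z$. The wave function $u$ has density $n=|u|^2$, is normalized to $\int n\,d{\bf r}=N$, and obeys
\begin{equation}\label{gp}
i\partial_tu=\Big[-\frac12\nabla^2+4\pi an+3\add\int\frac{1-3\cos^2\theta}{|{\bf r}-{\bf r}'|^3}\,n({\bf r}')\,d{\bf r}'+\gq n^{3/2}+\frac{K_3}{2}n^2\Big]u .
\end{equation}
Here $\theta$ is the angle between ${\bf r}-{\bf r}'$ and the $z$ axis, and $\add>0$. The coefficients $\gq,K_3\ge0$ are arbitrary but not both zero. This covers every choice made in Ref.~\cite{YA}.

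For a function $\phi({\bf k})$ write $\langle\phi\rangle=(2\pi)^{-3}\int\phi\,|\hat n|^2d{\bf k}$, and let $h=k_z^2/k^2$. The dipolar kernel has Fourier transform $\frac{4\pi}3(3h-1)$, so the total energy is
\begin{equation}\label{en}
\En[u]=\tfrac12T-gP+cD+U,\qquad T=\int|\nabla u|^2,\quad P=\int n^2,\quad D=\langle h\rangle,\quad U=\int n^2V(n),
\end{equation}
where
\[
b=\add-a,\qquad g=2\pi b,\qquad c=6\pi\add,\qquad \delta=\frac gc=\frac{b}{3\add},\qquad V(n)=\frac25\gq\sqrt n+\frac16K_3n .
\]
We split $U=U_{\mathrm{QF}}+U_3$ according to the two terms of $V$, and $T=T_\perp+T_z$ with $T_z=\int|\partial_zu|^2$. For $a\ge\add$ the energy is positive, so we assume $b>0$.

Let $E(N)$ be the infimum of $\En/N$ over all $u\in H^1(\mathbb R^3)$ with $N$ atoms, and $\EG(N)$ the infimum over axially symmetric Gaussians. Both are nonpositive, since a cloud can spread out. Both are nonincreasing in $N$. Indeed, the dilation $u({\bf r}/\ell)$ with $\ell>1$ multiplies $N$ by $\ell^3$, lowers $T/N$, and leaves the other energies per atom unchanged. The exact and Gaussian critical numbers are
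\[
\Nc=\inf\{N:E(N)<0\},\qquad \NG=\inf\{N:\EG(N)<0\}.
\]

The ratio $D/P$ is the demagnetizing factor of the cloud. Suppose the density is a function of $\rho^2/w_\rho^2+z^2/w_z^2$, and put $\kappa=w_\rho/w_z$. Angular integration gives $D/P=\nu(\kappa)$, where
\begin{equation}\label{L}
\nu(\kappa)=\kappa^2L(\kappa),\qquad L(\kappa)=\int_0^1\frac{s^2\,ds}{1-s^2+\kappa^2s^2}=\int_0^1\frac{t^2\,dt}{[t^2+\kappa^2(1-t^2)]^{3/2}} .
\end{equation}
The two integrals are related by $s=t/[t^2+\kappa^2(1-t^2)]^{1/2}$. The function $\nu$ increases from $0$ for a needle to $1/3$ for a sphere, and the function $f(\kappa)$ of Ref.~\cite{YA} is $1-3\nu$. We also define
\[
\Lambda(\kappa)=(1+\kappa^2/2)^3L(\kappa),\qquad \zeta=\frac{\kappa^2}{2+\kappa^2},\qquad \Gamma=(4/3)^{3/2}=1.5396\ldots,\qquad e_0=\max_n n[g-V(n)] .
\]
Clearly $\En\ge T/2-e_0N$. Dilating a long and nearly uniform spheroid shows that $E(N)\to-e_0$ as $N\to\infty$.

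Now take a Gaussian $u\propto\exp(-\rho^2/2w_\rho^2-z^2/2w_z^2)$ with $N'$ atoms and width ratio $\kappa'$. Its mean density is $\bar n=P/N'=N'\kappa'/[(2\pi)^{3/2}w_\rho^3]$, and $T=N'(1+\kappa'^2/2)/w_\rho^2$. Moreover $\int n^3=\Gamma\bar nP$ and $(\int n^{5/2})^2=2^{3/2}(4/5)^3\bar nP^2<\Gamma\bar nP^2$, so $U\le PV(\Gamma\bar n)$. Set $n_*=\Gamma\bar n$, $\alpha'=T/(2gP)$ and $\beta'=cD/(gP)$. For any $n_*,\kappa'>0$ we obtain
\begin{equation}\label{G}
\EG(N')\le-\frac{gn_*}{\Gamma}\Big[1-\frac{V(n_*)}g-\alpha'-\beta'\Big],\qquad
\beta'=\frac{\nu(\kappa')}\delta,\qquad \alpha'^3\beta'=\frac{\Gamma\pi^3\Lambda(\kappa')}{\delta g^3N'^2n_*}.
\end{equation}

We shall need the following properties of $\Lambda$:
\begin{align}
&\Lambda\ge0.95\quad\text{and}\quad\Lambda\ge0.225+0.295\ln(1/\zeta)&&\text{for all }\kappa>0,\label{L1}\\
&\nu<0.0015\quad\text{and}\quad\nu\le0.547\,\Lambda e^{-2\Lambda}&&\text{if }\kappa\le1\text{ and }\Lambda>3.7 .\label{L2}
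\end{align}
To verify them, write
\[
\Lambda=\int_0^1\frac{s^2\,ds}{(1-\zeta)^2[(1-\zeta)(1-s^2)+2\zeta s^2]} .
\]
The integrand is log-convex in $\zeta$, so $\Lambda$ is convex in $\zeta$ and lies above its tangents. For $\kappa<1$ and $\epsilon=\sqrt{1-\kappa^2}$,
\[
L=\frac1{\epsilon^3}\Big[\ln\frac{1+\epsilon}\kappa-\epsilon\Big],\qquad
\frac{d\Lambda}{d\zeta}=\Big(1+\frac{\kappa^2}2\Big)^4\Big[3L+\frac{(2+\kappa^2)(3\kappa^2L-1)}{2\kappa^2\epsilon^2}\Big].
\]
The tangents at $\kappa=0.2,\,0.3,\,0.4,\,0.6,\,0.7$, rounded downwards, are
\[
1.861-19.41\zeta,\quad 1.513-7.08\zeta,\quad 1.289-3.06\zeta,\quad 1.001-0.284\zeta,\quad 0.884+0.385\zeta .
\]
The last two exceed $0.95$ for $\zeta\le0.175$ and $\zeta\ge0.175$, respectively. This gives the first bound in (\ref{L1}).

The convex function $0.225+0.295\ln(1/\zeta)$ is below $1.59$, $1.26$, $1.06$, $0.94$ at $\zeta=0.01$, $0.03$, $0.06$, $0.09$. Comparing at the end points, we see that the first three tangents exceed it on the three intervals between these values. For $\zeta\ge0.09$ the bound $0.95$ suffices. For $\zeta\le0.01$ we use
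\[
\ln(2/\kappa)-1\le\epsilon^3L\le\ln(2/\kappa)-1+\kappa^2,
\]
which gives $\Lambda\ge\frac12\ln(1/\zeta)-0.66$ and completes (\ref{L1}).

For $\kappa\le0.02$ the upper estimate gives $\Lambda\le\ln(2/\kappa)-0.995$. Since $\Lambda(0.02)<3.62$ and $\Lambda(1)=9/8$, convexity shows that the hypotheses of (\ref{L2}) force $\kappa<0.02$. Then $\nu\le\kappa^2\Lambda$ and $\kappa^2\le4e^{-1.99}e^{-2\Lambda}$ yield (\ref{L2}).

\section{Analytic results}
\label{III}

The following four statements hold for all $a<\add$ and all admissible $\gq$ and $K_3$.

(A) \emph{Energy and critical number.} For every $N>0$,
\begin{equation}\label{main}
2\EG(3N)\le E(N)\le\EG(N),\qquad\text{and hence}\qquad \tfrac13\NG\le\Nc\le\NG .
\end{equation}

(B) \emph{Closed form.} Let $S=\max_n n[1-V(n)/g]_+^4$, where $[\,\cdot\,]_+$ is the positive part. Then
\begin{equation}\label{closed}
\Nc\ge\frac{3}{2b^2}\sqrt{\frac{\add}S}\ge\max\Big\{0.64\,\frac{\gq\sqrt{\add}}{b^3},\ 0.85\,\frac{\sqrt{K_3\add}}{b^{5/2}}\Big\}.
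\end{equation}
If $a\ge-3\add$, define $\kappa_0$ by $\nu(\kappa_0)=\delta/6$ and put $\Lambda_0=\max\{\Lambda(\kappa_0),9/8\}$. Then also
\begin{equation}\label{upper}
\Nc\le\NG\le\frac{2.34}{b^2}\sqrt{\frac{\add\Lambda_0}S}.
\end{equation}

(C) \emph{Shape.} For $N>\Nc$ a ground state exists, and every ground state satisfies
\begin{equation}\label{shape}
\frac DP<\min\Big\{\frac13,\ \frac{\add-a}{9\add}\Big\},\qquad \frac DP\le\frac{2\delta}5\Big(1-\sqrt{|E(N)|/e_0}\Big).
\end{equation}

(D) \emph{Expansion.} If $N\le\NG/4$, then for every solution of (\ref{gp}) with finite energy and finite root-mean-square (rms) size, $\int r^2n$ grows at least quadratically in time.

The upper bounds in (\ref{main}) are the variational principle. The lower bound on $E(N)$ is trivial when $E(N)=0$. We therefore assume $E(N)<0$ until we come to (D).

\medskip
\emph{Existence of a ground state.} We use the standard compactness argument, as in Refs.~\cite{LS,triay}. A minimizing sequence $u_j$ is bounded in $H^1$. It does not tend to zero in $L^4$, because $gP\ge-\En$. After translations, a subsequence converges weakly and almost everywhere to some $u\ne0$ with $N_1\le N$ atoms \cite{lieb}.

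By the Brezis-Lieb lemma \cite{lieb}, the atom number and the local terms of $\En$ split between $u$ and $u_j-u$ up to $o(1)$. So does $D$, since in $L^2$ we have $|u_j|^2-|u|^2-|u_j-u|^2\to0$ strongly and $|u_j-u|^2\to0$ weakly. Each piece has energy per atom at least $E(N)$, so $\En[u]=N_1E(N)$. If $N_1<N$, dilating $u$ to $N$ atoms would give an energy per atom below $E(N)$. Thus $u$ is a ground state.

We may replace any ground state by its modulus. It then solves
\begin{equation}\label{EL}
Hu=0,\qquad H=-\tfrac12\nabla^2+W-\mu,\qquad W=F'(n)+2c\Phi,
\end{equation}
where $F(n)=n^2[V(n)-g]$ and $\hat\Phi=h\hat n$. The map $n\mapsto\Phi$ is bounded on $L^p$ for $1<p<\infty$ \cite{CMS}, so the negative part of $W$ is in $L^3$. Standard elliptic theory \cite{GT} shows first that $u$ is bounded. It then shows that $W$ and $\nabla W$ are bounded, that $u\in H^3\cap C^2$, and that $u>0$.

\medskip
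\emph{Shape of the ground state.} The energy of $u$ cannot decrease under a linear deformation. The rescaling $\ell^{3/2}u(\ell{\bf r})$ gives the virial identity
\begin{equation}\label{vir}
\mathcal V\equiv T-3(gP-cD)+\tfrac92U_{\mathrm{QF}}+6U_3=0 .
\end{equation}
Volume-preserving maps change only $T$ and $D$, and they do so by the same linear substitution in the symbols $k^2$ and $h$.

First take the stretch ${\bf k}_\perp\to e^{s/3}{\bf k}_\perp$, $k_z\to e^{-2s/3}k_z$. Here $dT/ds=\frac23T_\perp-\frac43T_z$ and $dh/ds=-2h(1-h)$ at $s=0$. Hence
\begin{equation}\label{stretch}
c\langle h(1-h)\rangle=\tfrac16T-\tfrac12T_z .
\end{equation}
Next take the shear $k_x\to k_x+sk_z$. The coefficient of $s^2$ is $T_z$ in $T$ and $h^2(4k_x^2/k^2-1)$ in $h$. Averaging with the same shear in $y$, minimality gives
\[
c\langle h^2(2h-1)\rangle\le\tfrac12T_z .
\]
We add this to (\ref{stretch}). Since $h(1-h)+h^2(2h-1)=\frac12h[1+(1-2h)^2]\ge h/2$, we find
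\begin{equation}\label{DT}
cD\le T/3 .
\end{equation}

Permuting the axes changes only $D$, and the three values of $D$ so obtained sum to $P$. Thus $D\le P/3$. Equality would make all three states ground states. By (\ref{stretch}), each axis would then carry less than one third of $T$, which is impossible. So $D<P/3$.

Introduce the dimensionless energies
\[
\alpha=\frac T{2gP},\qquad\beta=\frac{cD}{gP},\qquad v=\frac U{gP},\qquad\eta=\frac{N|E|}{gP},\qquad\sigma=\alpha+\beta .
\]
They are positive and satisfy $\sigma+v+\eta=1$. Inequality (\ref{DT}) says that $\beta\le2\sigma/5$. Identity (\ref{vir}) gives $\frac92v\le3-2\sigma-\beta\le6v$. It follows that
\begin{equation}\label{range}
v\ge\frac12-\frac{2\sigma}5,\qquad \eta\ge\frac13-\frac{5\sigma}9,\qquad\sigma<\frac56,
\end{equation}
where the last bound comes from the first and $v<1-\sigma$. Therefore $D/P=\delta\beta<\delta/3$.

Finally, $V(sn)\ge sV(n)$ for $0<s\le1$. Taking $s=1-\sigma$, we get
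\[
N|E|=\int n^2[(1-\sigma)g-V(n)]\le(1-\sigma)^2e_0N .
\]
Together with $\beta\le2\sigma/5$, this completes the proof of (C).

\medskip
\emph{A lower bound on the dipolar energy.} For the ground state define $\kappa^2=2T_z/T_\perp$, so that $\zeta=T_z/T$, and write $\Lambda=\Lambda(\kappa)$. For a spheroid this $\kappa$ is the width ratio. We claim that
\begin{equation}\label{key}
N^2DT^3\ge\frac{2\pi^4}9\,7.66\,\Lambda\Big(\int n^{7/4}\Big)^4,\qquad NDT^3\ge\frac{8\pi^2}9\,5.87\,\Lambda P^3 .
\end{equation}

For a unit vector ${\bf e}$, let $\lambda(s)$ be the integral of $n$ over the plane ${\bf r}\cdot{\bf e}=s$, and let $\omega({\bf e})=\int\lambda'(s)^2ds$. The 1D Fourier transform of $\lambda$ is $\hat n(k{\bf e})$. Polar coordinates in ${\bf k}$ therefore give
\begin{equation}\label{radon}
D=\frac1{8\pi^2}\int_{|{\bf e}|=1}e_z^2\,\omega({\bf e})\,d{\bf e}.
\end{equation}

Regard $\chi=\lambda^{3/2}$ as a function of $M=\int_{-\infty}^s\lambda\in[0,N]$. It vanishes at both ends, and $\omega=\frac49\int(d\chi/dM)^2dM$. For such a function, $\int\chi^2dM$ and $\max\chi^2$ are at most $N^2/\pi^2$ and $N/4$ times $\int(d\chi/dM)^2dM$, respectively. This gives two inequalities of Sz.-Nagy \cite{nagy}:
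\begin{equation}\label{1d}
\int\lambda^4ds\le\frac{9N^2}{4\pi^2}\,\omega,\qquad\max\lambda^3\le\frac{9N}{16}\,\omega .
\end{equation}

Within one plane, let $\tau=\int|\nabla_\parallel u|^2$, with the gradient taken in that plane. Del Pino and Dolbeault \cite{DD} proved that on $\mathbb R^2$, for $p>1$, the quotient $\int u^{2p}/(\tau^{(p-1)/2}\int u^{p+1})$ is largest for $u=(1+\rho^2)^{-1/(p-1)}$. With $p=1+2q$, this function has $\tau=\pi/(1+q)$ and $\int u^{2p}/\int u^{p+1}=1/(1+q)$. Hence, in each plane,
\[
\int n^{1+2q}\le(1+q)^{q-1}(\tau/\pi)^q\int n^{1+q}.
\]
Iterating with $q_j=q_0/2^j$ gives
\begin{equation}\label{2d}
\int n^{1+q_0}\le e^{-\Sigma(q_0)}(\tau/\pi)^{q_0}\lambda,\qquad\Sigma(q_0)=\sum_{j\ge1}(1-q_j)\ln(1+q_j).
\end{equation}
We keep three terms and bound the rest by $(1-q)\ln(1+q)\ge q-\frac32q^2$. This yields
\begin{align*}
\Sigma(3/4)&\ge0.19903+0.13962+0.08121+0.08935,& e^{4\Sigma(3/4)}&>7.66,\\
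\Sigma(1)&\ge0.20273+0.16735+0.10306+0.11718,& e^{3\Sigma(1)}&>5.87 .
\end{align*}

An area-preserving stretch of the plane changes only $\tau$ in (\ref{2d}). Let $T_1$ and $T_2$ be the parts of $T$ along the azimuthal and polar unit vectors orthogonal to ${\bf e}$. Using the same optimal stretch in all parallel planes, we may take $\int\tau\,ds=2\sqrt{T_1T_2}$. We integrate (\ref{2d}) over $s$, apply H\"older's inequality and use (\ref{1d}). The result is
\begin{equation}\label{omega}
(4T_1T_2)^{3/2}\,\omega\ge\max\Big\{\frac{4\pi^5}{9N^2}\,7.66\Big(\int n^{7/4}\Big)^4,\ \frac{16\pi^3}{9N}\,5.87\,P^3\Big\}.
\end{equation}

Over the azimuth of ${\bf e}$, $T_1$ has mean $T_\perp/2$ and $T_2$ has mean $e_z^2T_\perp/2+(1-e_z^2)T_z$. The function $(4T_1T_2)^{-3/2}$ is jointly convex, so its mean is at least $T_\perp^{-3}[e_z^2+\kappa^2(1-e_z^2)]^{-3/2}$. By (\ref{radon}) and (\ref{L}), $D$ is at least $L/(2\pi T_\perp^3)=\Lambda/(2\pi T^3)$ times the right side of (\ref{omega}). This proves (\ref{key}).

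Now define the density $n_*$ by $V(n_*)=gv$. Let $\ln n_0$ be the mean of $\ln n$ with weight $n^2/P$. The functions $V(n)$, $n^{-1}$ and $n^{-1/4}$ are convex in $\ln n$. Jensen's inequality gives $n_0\le n_*$, and then
\begin{equation}\label{jensen}
P/N\le n_*,\qquad\int n^{7/4}\ge Pn_*^{-1/4}.
\end{equation}
Since $7.66\pi/(4\Gamma)>3.9$, the first inequality in (\ref{key}) gives
\begin{equation}\label{first}
\alpha^3\beta\ge3.9\,B\Lambda,\qquad B\equiv\frac{\Gamma\pi^3}{9\delta g^3N^2n_*}.
\end{equation}
This has the same form as the Gaussian relation in (\ref{G}), which for $3N$ atoms reads $\alpha'^3\beta'=B\Lambda(\kappa')$.

\medskip
\emph{The closed-form bounds.} Put $C_0=27/256$. We have $\alpha^3\beta\le C_0\sigma^4$ and $n_*\sigma^4\le n_*(1-v)^4\le S$. Also $\delta g^3=8\pi^3b^4/(3\add)$. Thus (\ref{first}) and (\ref{L1}) give
\[
N^2\ge\frac{3.9\times0.95\,\Gamma}{24C_0}\,\frac{\add}{b^4S}>\frac94\,\frac{\add}{b^4S}.
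\]
Keeping one term of $V$ at a time gives $S\le[20\pi b/(27\gq)]^2$ and $S\le3072\pi b/(3125K_3)$. This proves (\ref{closed}).

For (\ref{upper}), apply (\ref{G}) at the density that attains $S$, and let $\sigma_0=1-V/g$ there. Stationarity gives $\sigma_0=4nV'/g\ge2(1-\sigma_0)$, so $\sigma_0\ge2/3$. Take $\beta'=\sigma_0/4$. Since $\delta\le4/3$, we have $\kappa_0\le\kappa'\le1$, and convexity gives $\Lambda(\kappa')\le\Lambda_0$. The Gaussian is bound once $\alpha'<3\sigma_0/4$, which holds if $N'^2>3\Gamma\Lambda_0\add/(8C_0b^4S)$. This proves (B).

\medskip
\emph{A bound on the axial kinetic energy.} The Gaussian factor $\Lambda(\kappa')$ grows without bound for slender droplets. To prove (A) we must show that $\Lambda$ grows as well, that is, that $T_z/T$ becomes small. In this step we assume $\delta\le1$.

Let $f=\ln u$ and $J_j=\int n|\nabla\partial_jf|^2$. Because $Hu=0$, every real test function $w$ satisfies $\int wHw=\frac12\int n|\nabla(w/u)|^2$. By Fatou's lemma this holds with $\ge$ for $w\in H^1$. Take $w=\partial_ju$, for which $Hw=-u\,\partial_jW$. Then
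\begin{equation}\label{J}
J_j+2c\langle k_j^2h\rangle\le-\int F''(n)(\partial_jn)^2,\qquad j=x,y,z .
\end{equation}
Define $\Pi(n)=\int_0^ns[-F''(s)]_+ds$. Integration by parts gives
\[
-\int F''|\nabla_\perp n|^2\le-2\int\Pi\,\nabla_\perp^2f\le\frac12\int n(\nabla_\perp^2f)^2+2\int\frac{\Pi^2}n\le J_x+J_y+2\int\frac{\Pi^2}n .
\]
Summing (\ref{J}) over $j=x,y$, we obtain $c\langle k_\perp^2h\rangle\le\int\Pi^2/n$.

For $j=z$ we use $-F''\le2g=2\delta c$ and $\int(\partial_zn)^2=\langle k_\perp^2h\rangle+\langle k_z^2h\rangle$. As $\delta\le1$, (\ref{J}) gives $J_z\le2\delta c\langle k_\perp^2h\rangle$. Also $\int n\,\partial_z^2f=-2T_z$, so $4T_z^2\le NJ_z$ by the Cauchy-Schwarz inequality. Altogether,
\begin{equation}\label{Tz}
2T_z^2\le\delta N\int\Pi^2/n .
\end{equation}

Let $s=n/n_*$. Write $V(n)/g=v_1\sqrt s+v_2s$, where $v_1+v_2=v$. Below the density at which $F''$ changes sign,
\[
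0\le\frac{\Pi}{gn^2}=1-\tfrac32v_1\sqrt s-2v_2s\le\max\{1-\tfrac32v\sqrt s,\ 1-2vs\}.
\]
Above that density $\Pi$ is constant, so $\Pi^2/n^3$ decreases. Maximizing over $s$ gives
\[
\frac{\Pi^2}{n^3}\le g^2n_*\,m(v),\qquad m(v)=\max\Big\{\frac1{36v^2},\ \frac2{27v}\Big\}.
\]
Since $T_z=2\zeta\alpha gP$, inequality (\ref{Tz}) gives $P\le\delta mn_*N/(8\zeta^2\alpha^2)$. The second inequality in (\ref{key}) reads $P\ge5.87\pi^2\Lambda/(9N\delta g^3\alpha^3\beta)$. We eliminate $P$ and use $8\times5.87/(\pi\Gamma)>9.7$ to find
\begin{equation}\label{second}
\alpha\beta\,m(v)\ge9.7\,\frac{\zeta^2}\delta\,B\Lambda\qquad(\delta\le1).
\end{equation}

\medskip
\emph{Comparison with a Gaussian of $3N$ atoms.} We return to arbitrary $\delta$ and put $\sigma'=\sigma+0.23\eta$. In (\ref{G}) take $N'=3N$, the $n_*$ of the ground state, and the ratio $\kappa'\le1$ fixed by
\[
\nu(\kappa')=\min\{\delta\sigma'/4,\ 1/3\}.
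\]
Write $\Lambda'=\Lambda(\kappa')$. It is enough to show that $\alpha'+\beta'\le\sigma'$, because (\ref{G}) and (\ref{jensen}) then give
\[
\EG(3N)\le-\frac{0.77}\Gamma\,gn_*\eta\le-\frac12\,g\,\frac PN\,\eta=\frac12E(N).
\]

Suppose instead that $\alpha'+\beta'>\sigma'$. The function $s(\sigma'-s)^3$ increases up to its maximum at $s=\sigma'/4$. Either $\beta'=\sigma'/4$, or else $\beta<\beta'=1/(3\delta)\le\sigma'/4$ by (C). In both cases
\[
B\Lambda'=\alpha'^3\beta'>\beta'(\sigma'-\beta')^3\ge\beta(\sigma'-\beta)^3\ge\alpha^3\beta\ge3.9\,B\Lambda .
\]
Hence $\Lambda'>3.9\Lambda>3.7$, and (\ref{L2}) gives $\nu(\kappa')<0.0015$. We are therefore in the case $\beta'=\sigma'/4$, so that
\begin{equation}\label{contra}
B\Lambda'>C_0\sigma'^4,\qquad\delta=4\nu(\kappa')/\sigma' .
\end{equation}
By (\ref{range}), $\sigma'>0.076$. Thus $\delta<1$ and (\ref{second}) applies.

Multiply (\ref{second}) by the fifth power of (\ref{first}). On the left use $\alpha^{16}\beta^6\le(8/11)^{16}(3/11)^6\sigma^{22}<0.2\,C_0^5\sigma^{22}$, and on the right use (\ref{contra}). This gives
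\begin{equation}\label{zeta}
\zeta^2<\frac{0.8}{9.7\,C_0}\;\frac{m(v)\,\sigma^{22}}{\sigma'^{25}}\;\frac{\nu(\kappa')\,\Lambda'^6}{3.9^5\Lambda^6}.
\end{equation}
The middle factor is less than $1.91$. To see this, use $m(v)\le m(\frac12-\frac25\sigma)$ from (\ref{range}) and consider two ranges.
\begin{itemize}
\item For $3/5\le\sigma<5/6$, use $\sigma'\ge\sigma$. The factor is then at most $[36(\frac12-\frac25\sigma)^2\sigma^3]^{-1}$. This function is convex, with end values $1.902\ldots$ and $1.728$.
\item For $\sigma\le3/5$, use $\sigma'\ge l(\sigma)\equiv\sigma+0.23(\frac13-\frac59\sigma)$. Both $m(\frac12-\frac25\sigma)$ and $\sigma^{22}/l^{25}$ increase for $\sigma\le0.64$. Since $l(3/5)=3/5$, the same bound holds.
\end{itemize}

The product of the first two factors in (\ref{zeta}) is thus below $1.5$. By (\ref{L2}), $\nu(\kappa')\Lambda'^6\le0.547\Lambda'^7e^{-2\Lambda'}$. This expression decreases for $\Lambda'\ge3.5$, so we may replace $\Lambda'$ by $3.9\Lambda$. Using $\Lambda\le e^{\Lambda-1}$ and then (\ref{L1}), we arrive at
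\[
\zeta^2<12.5\,\Lambda e^{-7.8\Lambda}\le12.5\,e^{-1-6.8\Lambda}\le12.5\,e^{-2.53}\,\zeta^{2.006}<\zeta^2 .
\]
This contradiction proves the energy bound in (\ref{main}). In particular, $E(N)<0$ implies $\EG(3N)<0$, so $\NG\le3\Nc$. This proves (A).

\medskip
\emph{Expansion of small clouds.} We combine (A) with a rescaling argument from the cubic-quintic equation \cite{KOPV}. Let $u$ now be any state with $N\le\NG/4$. For $\ell^3=2/3$, the state $\sqrt2\,u({\bf r}/\ell)$ has $4N/3\le\Nc$ atoms, so its energy is nonnegative. This means that
\[
gP-cD\le\frac T{4\ell^2}+\sqrt2\,U_{\mathrm{QF}}+2U_3,\qquad\text{and hence}\qquad\mathcal V\ge\Big(1-\frac3{4\ell^2}\Big)T\ge\frac T{60}.
\]
The conserved energy is strictly positive, since otherwise a small dilation would give a bound state with fewer than $\Nc$ atoms. By the Sobolev inequalities, $\En\to0$ as $T\to0$ at fixed $N$. So $T$ stays above a positive constant during the evolution. The standard variance identity $d^2(\int r^2n)/dt^2=2\mathcal V$ (see Ref.~\cite{CMS} for the dipolar term) now gives (D).

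\medskip
\emph{Comparison with earlier results.} The prefactor $2$ in (\ref{main}) cannot be lowered below $\Gamma\approx1.54$, whatever multiple of $N$ is used. For $\gq=0$ every Gaussian has energy per atom above $-e_0/\Gamma$, whereas $E(N)\to-e_0$.

The factor $3$ can be reduced in the range studied in Ref.~\cite{YA}. For $^{164}$Dy, $\add=130.8a_0$, where $a_0$ is the Bohr radius. If $-3\add\le a\le92a_0$, then $\kappa_0>0.087$ and $\Lambda_0<2.19$. The upper bound (\ref{upper}) is then at most $2.31$ times the first lower bound in (\ref{closed}). If in addition $a\le0$, then $\kappa_0>0.199$ and $\Lambda_0<1.49$, and the factor is at most $1.91$. Both statements hold for all $\gq$ and $K_3$.

For $K_3=0$ and $0<a<\add$, the lower bound stated by Triay \cite{triay} is $\Nc\ge0.0188\,\gq b^{-5/2}$ in our units. The bound (\ref{closed}) is larger by a factor of about $34\sqrt{\add/b}$, which is $62$ at $a=92a_0$. An argument that drops $D$ can at best reach the threshold of a nondipolar droplet. Petrov's numerical value for that threshold \cite{petrov} corresponds to $0.25\,\gq b^{-5/2}$, which (\ref{closed}) exceeds by a factor of $4.7$ at $a=92a_0$. Reference~\cite{triay} also states a numerically obtained upper bound of about $0.053\,\gq b^{-5/2}$. It lies below both (\ref{closed}) and the nondipolar threshold, so it cannot hold.

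To interpret (\ref{shape}), define the aspect ratio of a droplet as that of the spheroid with the same demagnetizing factor. By (\ref{L}), for $^{164}$Dy this ratio exceeds $6.9$ at $a=90a_0$, $3.6$ at $a=30a_0$ and $2$ at $a=-60a_0$. These bounds hold for every $N>\Nc$ and all $\gq$ and $K_3$. The numerical ratios of rms sizes tabulated in Ref.~\cite{YA} lie between $9$ and $12$ at $a=90a_0$, and between $5$ and $7.3$ at $a=30a_0$. The second bound in (\ref{shape}) shows that the aspect ratio diverges as $N\to\infty$.

\section{Summary}
\label{IV}

We have bounded the exact ground-state energy of the quartic-quintic dipolar model from both sides by its Gaussian estimate. The constants do not depend on the atom number, the scattering length, the dipolar length or the two beyond-mean-field couplings. A Gaussian threshold curve such as those of Ref.~\cite{YA} therefore gives three guarantees. A ground-state droplet exists above the curve, no state has negative energy below one third of it, and every cloud of finite energy and size expands below one quarter of it. We have also shown that every ground state is prolate, with an explicit bound on its demagnetizing factor.

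These results concern the beyond-mean-field model with real repulsive coefficients, and do not address its microscopic validity. We do not claim that the factor $3$ is optimal. We have not bounded the individual rms sizes, and we have neither used nor proved uniqueness or axial symmetry of the ground state.

\end{document}
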